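# The KPZ equation in a half space with flat initial condition at any distance from the wall, and a reflection principle for the directed polymer

Claude

*Autonomous unpublished manuscript*

**Abstract.** We identify the height distribution of the half-space KPZ equation with flat initial condition at any distance $y$ from the wall, for all times and all wall parameters. It equals that of a full-space polymer whose endpoint is flat on $[-y,y]$ and carries a Brownian weight beyond $y$. Only the case $y=0$ was known. The identity holds jointly for the paths that avoid the wall and those that touch it, so it extends the reflection principle to random media. We prove it for the log-gamma polymer, with a lemma that turns equalities of replica moments into equalities of laws. At large time we obtain the GUE to GOE crossover in the unbound phase, its deformation at the unbinding transition, and a front between Gaussian and GOE fluctuations in the bound phase.

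## I. Introduction

The Kardar-Parisi-Zhang (KPZ) equation [1] governs both a randomly growing interface and the free energy of a directed polymer (DP) in a random potential. On the full line, finite-time formulas exist for the droplet [2], flat [3] and half-Brownian [4] initial conditions (IC). On the half-line, a wall with parameter $A$ binds the polymer when $A<-1/2$ [5]. For the droplet IC this transition was proved in [6].

The flat IC on the half-line was solved by Barraquand and Le Doussal [7]. From the moments, they found that the height **at the wall** has the law of a full-line height with half-Brownian IC, and is therefore given by a Fredholm determinant. Barraquand and Wang [8] proved a lattice version for the log-gamma polymer. It has antecedents at zero temperature [9] and in combinatorics [10]. In all these identities the polymer starts on the wall.

Away from the wall, the zero-temperature theory now includes the half-space KPZ fixed point [11] and directed landscape [12]. Less is known at positive temperature. For the droplet IC at the wall, the rescaled profile is tight when $A\ge-1/2$ [13]. Shift invariance [14] relates the paths that touch the wall to a polymer started on it. Das, He and Tao [15] used this to treat point-to-point polymers at distances much larger than $t^{2/3}$, and they list convergence to the half-space fixed point as open. To our knowledge, no result covers the flat IC at a general position, either at finite time or on the scale $t^{2/3}$.

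In this paper we extend the identities of [7,8] to an arbitrary starting point. We also refine them to a joint law of the avoiding and touching paths. The result is an equality of distributions, not only of moments. The proof on the lattice is self-contained, apart from the braid relations of some standard operators. The continuum and large-time limits use known convergence theorems, which we state.

Section II fixes the notation, and Section III gives the results for the KPZ equation. Section IV proves the lattice identity, with details in Appendices A and B. The continuum limit is taken in Appendix C, and the large-time limit in Appendix D.

## II. Half-space KPZ equation

We use the units of [7]. The height is $h=\log Z$, where

$$\partial_tZ=\partial_x^2Z+\sqrt2\,Z\xi\quad(x\ge0),\qquad \partial_xZ|_{x=0}=AZ|_{x=0},\tag{1}$$

and $\xi$ is a space-time white noise. Let $Z_A(x,t|y,0)$ be the solution started from a delta mass at $y$. Let $Z_\infty(x,t|y,0)$ be the solution with Dirichlet boundary condition and the same noise. For $X,y\ge0$, the paths from $y$ to $[X,\infty)$ that avoid or touch the wall have partition functions

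$$\mathcal Z^{\rm av}=\int_X^\infty Z_\infty(x,t|y,0)\,dx,\qquad \mathcal Z^{\rm to}=\int_X^\infty (Z_A-Z_\infty)(x,t|y,0)\,dx.\tag{2}$$

By time reversal, when $X=0$ their sum has the law of $e^{h(y,t)}$ for the flat IC $h(\cdot,0)=0$.

We write $Z(x,t)$ for the solution on the **full line** started from a delta mass at $0$, and $\mathcal B$ for an independent standard Brownian motion.

## III. Flat initial condition

### A. Finite-time identity

Our main result is the following. *For all fixed $A\in\mathbb R$, $t>0$ and $X,y\ge0$,*

$$\big(\mathcal Z^{\rm av},\mathcal Z^{\rm to}\big)\overset{(d)}{=}\left(\int_{X-y}^{X+y}Z(x,t)\,dx,\;\;2\int_0^\infty Z(X+y+x,t)\,e^{\mathcal B(x)-(A+\frac12)x}\,dx\right).\tag{3}$$

In particular, the flat half-space height $h(y,t)$ has the law of the full-line height at the origin for the IC

$$e^{h(x,0)}=\mathbf 1_{|x|\le y}+2\cdot\mathbf 1_{x>y}\,e^{\mathcal B(x-y)-(A+\frac12)(x-y)}.\tag{4}$$

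At $y=0$ this is the identity of [7], and with [4] it gives their Fredholm determinant.

For $X=0$, the mean of the first component of (3) is the classical reflection principle: a Brownian path from $y$ avoids $0$ with the probability that a path from $0$ ends in $[-y,y]$. Equation (3) says that this relation holds in law in a random potential. Being a joint identity, it also gives the law of $\mathcal Z^{\rm to}/(\mathcal Z^{\rm av}+\mathcal Z^{\rm to})$, the probability that the polymer touches the wall in a given sample.

### B. Large-time limit

Take $X=0$, and let $\mathcal A_2$ be an Airy$_2$ process independent of $\mathcal B$. Define

$$\chi_1(\hat y)=\max_{|u|\le\hat y}\big[\mathcal A_2(u)-u^2\big].\tag{5}$$

The distribution function of $\chi_1(\hat y)$ is an explicit Fredholm determinant [16]. It interpolates between the GUE Tracy-Widom law $F_2(s)$ at $\hat y=0$ and the GOE law $F_1(2^{2/3}s)$ at $\hat y=\infty$. The limits below are in distribution as $t\to\infty$, and are proved in Appendix D.

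*Case $A>-1/2$.* For $y=2t^{2/3}\hat y$ with $\hat y>0$,

$$t^{-1/3}\big(h(y,t)+t/12\big)\to\chi_1(\hat y).\tag{6}$$

The same holds for the Dirichlet wall.

*Case $A<-1/2$.* Put $\lambda=-(A+\frac12)$ and $y=ct$, and let $G$ be a standard Gaussian variable. Then

$$\begin{aligned}t^{-1/2}\big(h(y,t)+t/12-\lambda(\lambda-c)t\big)&\to\sqrt{2\lambda-c}\;G&&(0\le c<\lambda),\\ t^{-1/3}\big(h(y,t)+t/12\big)&\to\chi_1(\infty)&&(c>\lambda).\end{aligned}\tag{7}$$

The influence of the wall thus spreads as a front of speed $\lambda$. At $y=\lambda t+\sigma\sqrt t$,

$$t^{-1/2}\big(h(y,t)+t/12\big)\to\max\big(0,\sqrt\lambda\,G-\lambda\sigma\big),\tag{8}$$

and the probability of touching the wall converges to $\mathbf 1_{G>\sigma\sqrt\lambda}$. A similar transition was found for point-to-point models in [15,17].

*Near the critical point.* Let $A=-\frac12+at^{-1/3}$ and $y=2t^{2/3}\hat y$ with $\hat y>0$. Define

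$$\chi_2(\hat y,a)=\max_{u\ge\hat y}\big[\mathcal A_2(u)-u^2+\sqrt2\,\mathcal B(u-\hat y)-2a(u-\hat y)\big].\tag{9}$$

Then

$$t^{-1/3}\big(\log\mathcal Z^{\rm av}+t/12,\;\log\mathcal Z^{\rm to}+t/12\big)\to(\chi_1,\chi_2),\tag{10}$$

so the rescaled height converges to $\max(\chi_1,\chi_2)$. This extends the Baik-Ben Arous-Péché law found at the wall in [7] to all positions.

## IV. Identity in distribution for the log-gamma polymer

### A. Statement

For $s>-1$, let $W(s)$ be the inverse of a Gamma variable of shape $s+1$. For $s>r-1$,

$$\mathbb E\,W(s)^r=1/[s]_r,\qquad [s]_r=s(s-1)\cdots(s-r+1).$$

In the log-gamma polymer [18], the sites carry independent weights of this form. Paths take steps $(1,0)$ or $(0,1)$, and the weight of a path is the product over all its sites.

Fix integers $0\le k<N$ and $m\ge0$. Fix real parameters $\alpha_0,\dots,\alpha_N$ and $\beta_1,\dots,\beta_m$ such that all the weights used below are defined. These are the parameters of [8] minus $1/2$.

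*Half space.* The sites are $1\le i\le N$, $i\le j\le2N+m+1-i$. Put

$$\kappa=(\alpha_1,\dots,\alpha_N,\beta_1,\dots,\beta_m,\alpha_N,\dots,\alpha_1).$$

The weight is $W_{ij}\sim W(\alpha_i+\kappa_j)$ for $i<j$, and $W_{ii}\sim W(\alpha_i+\alpha_0)$. Consider the paths from $(1,k+1)$ to the line $i+j=2N+m+1$. Let $Z^{\rm av}$ and $Z^{\rm to}$ be the partition functions of those that avoid and touch the diagonal.

*Full space.* In the $N\times(N+m+1)$ rectangle, take weights $W(\rho_i+\gamma_j)$ with

$$\rho=(\alpha_{k+1},\dots,\alpha_N,\alpha_1,\dots,\alpha_k),\qquad\gamma=(\alpha_{k+1},\dots,\alpha_N,\beta_1,\dots,\beta_m,\alpha_k,\dots,\alpha_1,\alpha_0).$$

Let $Y(i,j)$ be the partition function from $(1,1)$ to $(i,j)$. For $0\le p\le k$, put $Y_p=Y(N-k+p,\,N+m+1-p)$.

*We prove that*

$$(Z^{\rm av},Z^{\rm to})\overset{(d)}{=}(Y_1+\dots+Y_k,\;Y_0).\tag{11}$$

Starting $k$ steps away from the wall thus amounts to stopping the full-space polymer $k$ steps before the corner. The case $k=0$ is the theorem of [8].

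For example, take $N=2$, $k=1$, $m=0$. Let $U,U'\sim W(\alpha_1+\alpha_2)$, $V_i\sim W(2\alpha_i)$ for $i=1,2$, and $V_0\sim W(\alpha_2+\alpha_0)$. Then (11) reads

$$\big(UU'(V_1+V_2),\;UV_2V_0\big)\overset{(d)}{=}\big(V_1V_2(U+U'),\;UV_2V_0\big).$$

This can be checked directly. The sums $1/U+1/U'$ and $1/V_1+1/V_2$ have the same law and are independent of the ratios $U/U'$ and $V_1/V_2$. Exchanging the two sums maps one side to the other.

### B. From moments to distributions

Only finitely many moments of these partition functions exist, which is a known obstacle for the replica method [19]. We avoid it by varying the parameters. The argument uses the completeness of the Gamma family, an idea from statistics.

**Lemma.** *Let $W_v=1/g_v$, where the $g_v$ are finitely many independent Gamma variables of shapes $\theta_v+\mu$, with $\theta_v>0$. Let $P=(P_1,P_2)$ and $P'=(P_1',P_2')$ be polynomials in the $W_v$, homogeneous of degree $L$ and of degree at most one in each variable. Suppose that for all integers $q,r\ge0$, the equality $\mathbb E[P_1^qP_2^r]=\mathbb E[P_1'^{\,q}P_2'^{\,r}]$ holds for all sufficiently large $\mu$. Then $P\overset{(d)}{=}P'$ at $\mu=0$.*

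*Proof.* The sum $\Sigma=\sum_vg_v$ is independent of the Dirichlet vector $u=g/\Sigma$. Put $\Pi=\prod_vu_v\in(0,1]$. The law of $u$ at $\mu$ is its law at $0$ reweighted by $\Pi^\mu$.

By homogeneity, $P=\Sigma^{-L}U/\Pi$ with $U=\Pi\,P(1/u)$. The vector $U$ is a polynomial in $u$, so it is bounded. Define $U'$ in the same way. The hypothesis becomes

$$\mathbb E_{\mu=0}\big[(U_1^qU_2^r-U_1'^{\,q}U_2'^{\,r})\,\Pi^{j}\big]=0\quad\text{for all large }j.$$

A finite signed measure on $(0,1]$ whose high moments all vanish is zero, by the Weierstrass theorem. So the equality holds for every $j\ge0$. The bounded vectors $(U,\Pi)$ and $(U',\Pi)$ then have the same moments, hence the same law. Both are independent of $\Sigma$, and the claim follows. ∎

The lemma applies to (11). On both sides every path has $L=2N+m-k$ sites. The sites that can be visited also carry the same list of parameters:

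- $\alpha_l+\alpha_{l'}$ with $1\le l\le l'$ occurs once if $l=l'$ or $l'\le k$, and twice otherwise;
- $\alpha_l+\beta_{l'}$ with $l\ge1$ occurs once;
- $\alpha_l+\alpha_0$ occurs once for each $l>k$.

Adding $M$ to every $\alpha_l$ and $\beta_l$ adds $\mu=2M$ to every shape. It therefore suffices to show that, for fixed $q+r=n$ and large $M$,

$$\mathbb E\big[(Z^{\rm to})^q(Z^{\rm av}+Z^{\rm to})^r\big]=\mathbb E\big[Y_0^q\,(Y_0+\dots+Y_k)^r\big].\tag{12}$$

### C. Replica calculation

From now on the parameters include the shift $M$, so they lie within a fixed distance $R$ of $M$. Take $M>R+2n+1$. Let $\mathcal C_a$ be the clockwise circle of center $M$ and radius $R+2a$. The disk bounded by $\mathcal C_n$ lies in ${\rm Re}\,z>1$.

Call a rational function $F(z_1,\dots,z_n)$ admissible if, for variables in this disk, its only poles are at $z_a=\alpha_l$. As in [20], we use the nested integral

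$$\langle F\rangle=\oint_{\mathcal C_1}\frac{dz_1}{2\pi\mathrm i}\cdots\oint_{\mathcal C_n}\frac{dz_n}{2\pi\mathrm i}\;F(z)\prod_{a<b}\frac{z_a-z_b}{z_a-z_b-1}.\tag{13}$$

We write $f_1\otimes\dots\otimes f_n$ for $\prod_af_a(z_a)$.

**Operators.** For $a<n$, let $s_a$ exchange $z_a$ and $z_{a+1}$, and let $s_n$ change the sign of $z_n$. These generate the group $B_n$ of signed permutations. Define

$$T_aF=s_aF+\frac{F-s_aF}{z_a-z_{a+1}}\quad(a<n),\qquad T_nF=s_nF-\alpha_0\frac{F-s_nF}{z_n}.\tag{14}$$

These are the standard operators of the degenerate affine Hecke algebra [21]. They satisfy the same Coxeter relations as the $s_a$, so they define a representation $w\mapsto T_w$ of $B_n$. Each $T_a$ preserves polynomials and commutes with multiplication by $s_a$-invariant functions. It fixes $F$ exactly when $s_aF=F$. Appendix A shows that

$$\langle T_\sigma F\rangle=\langle F\rangle\qquad\text{for }\sigma\in S_n\text{ and }F\text{ admissible}.\tag{15}$$

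Put

$$\omega(z,z')=\frac{z-z'+1}{z-z'},\qquad\Lambda(z)=\prod_a\frac1{2z_a}\prod_{a<b}\frac{z_a+z_b-1}{z_a+z_b}.$$

In $r$ variables, the symmetrizers are (Appendix A)

$$\mathcal SF:=\sum_{\sigma\in S_r}T_\sigma F=\sum_{\sigma\in S_r}\sigma\Big(F\prod_{a<b}\omega(z_a,z_b)\Big),\tag{16}$$

$$\sum_{w\in B_r}T_wF=2^r\sum_{\varepsilon\in\{\pm1\}^r}\Lambda(\varepsilon z)\,(\mathcal SF)(-\varepsilon z)\prod_a(\alpha_0+\varepsilon_az_a),\tag{17}$$

where $\varepsilon z=(\varepsilon_1z_1,\dots,\varepsilon_rz_r)$.

**Full-space moments.** For sites on one antidiagonal with $i_1\le\dots\le i_n$,

$$\mathbb E\prod_aY(i_a,j_a)=\Big\langle\bigotimes_a\psi_{i_aj_a}\Big\rangle,\qquad\psi_{ij}(z)=\prod_{l\le i}\frac1{\rho_l-z}\prod_{l\le j}\frac1{\gamma_l+z}.\tag{18}$$

This formula appears in [7]. A direct proof is in Appendix B.

**Half-space moments.** We unfold the model across the diagonal, as in [15]. For $i\le j$, let $K(i,j)$ be the partition function from $(i,j)$ to the final line, and let $K^{\rm to}(i,j)$ be its touching part. Set

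$$S(j,i)=\tfrac12K^{\rm to}(i,j),\qquad S(i,j)=K(i,j)-\tfrac12K^{\rm to}(i,j).\tag{19}$$

The two definitions agree on the diagonal, where $K^{\rm to}=K$.

On an antidiagonal $i+j=d$, label the sites by $x=i-j$. Call a configuration of $n$ sites *ordered* if $x_1\ge\dots\ge x_n\ge0$. For ordered $x$ and $w\in B_n$, put

$$P_x=\bigotimes_a\varphi_{i_aj_a},\qquad P_{wx}=T_wP_x,\qquad\varphi_{ij}(z)=\prod_{l<i}(\kappa_l-z)\prod_{l<j}(\kappa_l+z).$$

This is well defined, because the stabilizer of $x$ is generated by those $s_a$ that fix $x$, and they leave $P_x$ invariant. The construction is a lattice version of Gutkin's propagation operator [22]. Appendix B shows that for every configuration $x$,

$$\mathbb E\prod_aS(x_a)=2^{-n}\langle P_x/\Delta\rangle,\tag{20}$$

where

$$\Delta=\prod_a(\alpha_0+z_a)D(z_a),\qquad D(z)=\prod_{l=1}^N(\alpha_l^2-z^2)\prod_{l=1}^m(\beta_l+z).$$

**Matching.** Define

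$$Q(z)=\prod_{l=0}^k(\alpha_l+z),\qquad f_p(z)=\prod_{l=0}^{p-1}(\alpha_l+z)\prod_{l=p+1}^k(\alpha_l-z).$$

On the antidiagonal $d=k+2$ we have $Z^{\rm to}=2S(k)$ and $Z^{\rm av}+Z^{\rm to}=S(k)+S(-k)$. Moreover $\varphi_{k+1,1}=f_0$. Apply (20), and sum over the signs of the last $r$ replicas with (17). Since $(\alpha_0+z)f_0(-z)=Q(z)$, the left side of (12) equals

$$\big\langle(f_0^{\otimes q}\otimes R_r)/\Delta\big\rangle,\qquad R_r=\sum_{\varepsilon\in\{\pm1\}^r}\Lambda(\varepsilon z)\prod_aQ(\varepsilon_az_a).\tag{21}$$

The sum over reflections can be rewritten without reflections:

$$R_r=\sum_{n_0+\dots+n_k=r}\frac{\mathcal S\big(f_0^{\otimes n_0}\otimes\dots\otimes f_k^{\otimes n_k}\big)}{n_0!\cdots n_k!}.\tag{22}$$

This is a rational analogue of Macdonald's bounded Littlewood identity [23], and it is proved in Appendix A.

By (15), $\mathcal S$ may be replaced by $r!$ inside the bracket. Cancelling common factors gives

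$$\frac{f_p(z)}{(\alpha_0+z)D(z)}=\psi_{N-k+p,\,N+m+1-p}(z).$$

So by (18), the expression (21) equals

$$\sum_{n_0+\dots+n_k=r}\frac{r!}{n_0!\cdots n_k!}\,\mathbb E\big[Y_0^{q+n_0}Y_1^{n_1}\cdots Y_k^{n_k}\big].$$

This is the right side of (12), which proves (11).

## V. Conclusion

The correspondence between half-space and full-space polymers found in [7] is the $y=0$ case of a reflection principle valid at every distance from the wall. It reduces the flat half-space problem to a full-space one at all times, and it gives the large-time law in both phases and at the transition.

Two limitations remain. The identity (3) holds for fixed $y$, $X$ and $t$, and we make no claim about joint laws in these variables. For $y>0$ we have not evaluated the finite-time law as a Fredholm determinant. By (3), that is now a problem about the full line, which contains the flat IC of [3] as the limit $y\to\infty$.

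## Appendix A: Algebraic identities

### 1. Invariance of the nested integral

For $a<n$,

$$T_aF-F=\frac{z_a-z_{a+1}-1}{z_a-z_{a+1}}\,(s_aF-F).$$

The prefactor cancels the factor of the pair $(a,a+1)$ in (13). The remaining integrand is antisymmetric in $z_a,z_{a+1}$ and has no pole between $\mathcal C_a$ and $\mathcal C_{a+1}$. We may move both variables to $\mathcal C_{a+1}$, so the integral vanishes. Since $T_a$ preserves admissibility, (15) follows.

### 2. Symmetrizers

Let $\mathsf W$ be $S_r$ or $B_r$. We use the following fact repeatedly: a $\mathsf W$-invariant rational function whose poles are simple and lie on the reflecting hyperplanes is a polynomial.

Put $C=\prod_\zeta(\zeta+c_\zeta)/\zeta$, where $\zeta$ runs over the positive roots. For $S_r$ these are $z_a-z_b$ with $a<b$, and $c_\zeta=1$. For $B_r$ one adds $z_a+z_b$ with $c_\zeta=1$, and $z_a$ with $c_\zeta=-\alpha_0$. The sum $\sum_wwC$ is a polynomial, and it tends to $|\mathsf W|$ when $z$ is scaled to infinity. It therefore equals $|\mathsf W|$.

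For a simple reflection $s$ with root $\zeta$,

$$T_sF-F=\frac{\zeta-c_\zeta}{\zeta}(sF-F),$$

and $C(\zeta-c_\zeta)/\zeta$ is $s$-invariant. So $\sum_ww(CF)$ is unchanged when $F$ is replaced by $T_sF$. We may then replace $F$ by the invariant function $|\mathsf W|^{-1}\sum_wT_wF$, which gives

$$\sum_ww(CF)=\sum_wT_wF.$$

For $S_r$ this is (16). For $B_r$, summing first over permutations and then changing $\varepsilon$ to $-\varepsilon$ gives (17).

### 3. Two summations

For all $u,v$,

$$\sum_{I\subset\{1,\dots,r\}}\prod_{a\in I}(u-z_a)\prod_{b\notin I}(v+z_b)\prod_{a\in I,\,b\notin I}\omega(z_a,z_b)=[u+v]_r,\tag{A1}$$

$$\sum_{\varepsilon\in\{\pm1\}^r}\Lambda(\varepsilon z)\prod_a(u+\varepsilon_az_a)(v+\varepsilon_az_a)=[u+v]_r.\tag{A2}$$

Both left sides are polynomials. Let $z_r\to\infty$ and pair the two terms that differ only in the choice made for the index $r$.

In (A1), if $e$ of the other indices lie in $I$, the factors involving $z_r$ are

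$$-z_r+u-(r-1-e)+o(1)\qquad\text{and}\qquad z_r+v-e+o(1).$$

In (A2) they are $\frac12(\pm z_r+u+v-r+1)+o(1)$. In both cases the pair sums to $u+v-r+1+o(1)$. The polynomial is thus bounded in $z_r$, hence independent of it, and induction on $r$ gives the result.

By (16), equation (A1) can also be written as

$$\sum_{e=0}^r\frac{\mathcal S\big((u-z)^{\otimes e}\otimes(v+z)^{\otimes(r-e)}\big)}{e!\,(r-e)!}=[u+v]_r.\tag{A3}$$

### 4. Proof of (22)

Consider sequences $F=(F_r)_{r\ge0}$ of symmetric rational functions of $r$ variables, with $F_0=1$. They form a group under the shuffle product

$$(F*F')_r=\sum_{I\subset\{1,\dots,r\}}F(z_I)\,F'(z_{I^c})\prod_{a\in I,\,b\notin I}\omega(z_a,z_b).$$

For a function $f$ of one variable, let $f\cdot F$ be the sequence $F_r\prod_af(z_a)$. The map $F\mapsto f\cdot F$ is a group homomorphism. Write $\mathbf 1=(1,1,\dots)$, $\Lambda^-(z)=\Lambda(-z)$ and $g^-(z)=g(-z)$.

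Taking $I=\{a:\varepsilon_a=-1\}$ shows that

$$\Big(\sum_\varepsilon\Lambda(\varepsilon z)\prod_ag(\varepsilon_az_a)\Big)_{r\ge0}=(g^-\!\cdot\Lambda^-)*(g\cdot\Lambda).\tag{A4}$$

By the coefficient of $v^r$ in (A2), the left side equals $\mathbf 1$ for $g=u+z$. By the coefficient of $u^rv^r$, it equals the unit $(1,0,0,\dots)$ for $g=1$. So $\Lambda^-$ is the inverse of $\Lambda$, and

$$\big((u-z)\cdot\Lambda\big)^{-1}*\big((u+z)\cdot\Lambda\big)=\mathbf 1.\tag{A5}$$

For $0\le p\le k+1$, put

$$g_p=\prod_{l=0}^{p-1}(\alpha_l+z)\prod_{l=p}^k(\alpha_l-z).$$

Then $g_p=(\alpha_p-z)f_p$ and $g_{p+1}=(\alpha_p+z)f_p$. Applying $f_p\cdot$ to (A5) with $u=\alpha_p$ gives

$$(g_p\cdot\Lambda)^{-1}*(g_{p+1}\cdot\Lambda)=f_p\cdot\mathbf 1.$$

The product over $p=0,\dots,k$ telescopes. Since $g_0=Q^-$ and $g_{k+1}=Q$, equation (A4) gives

$$(R_r)_{r\ge0}=(f_0\cdot\mathbf 1)*\dots*(f_k\cdot\mathbf 1).$$

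By (16), this is (22).

## Appendix B: Moment formulas

### 1. Full space

Set $Y(1,0)=1$, and $Y=0$ at the other sites of the two axes. Then $Y(i,j)=W_{ij}\big(Y(i-1,j)+Y(i,j-1)\big)$. We prove (18) by induction on $i+j$.

The boundary values are correct:

- If $i_1=0$, there is no pole inside $\mathcal C_1$, and the integral vanishes.
- If $j_n=0$, there is no pole outside $\mathcal C_n$, and the integrand decays as $z_n^{-i_n}$. The integral vanishes for $i_n\ge2$.
- If all sites are $(1,0)$, sending $\mathcal C_n,\dots,\mathcal C_1$ to infinity in turn gives $1$.

In the bulk, $\psi_{i-1,j}=(\rho_i-z)\psi_{ij}$ and $\psi_{i,j-1}=(\gamma_j+z)\psi_{ij}$. For $r$ replicas at $(i,j)$, insert (A3) with $u=\rho_i$ and $v=\gamma_j$, and use (15). This shows that $[\rho_i+\gamma_j]_r$ times the bracket equals the sum over $e$ of $\binom re$ times the bracket with $e$ replicas at $(i-1,j)$ and $r-e$ at $(i,j-1)$. The order of the sites is preserved. Doing this at each occupied site gives the recursion satisfied by the moments.

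### 2. Half space: recursion

Extend the weights symmetrically and halve them on the diagonal. Call the result $\widetilde W$. For $\min(i,j)\le N$ and $i+j\le2N+m+1$,

$$S(i,j)=\widetilde W_{ij}\big(S(i+1,j)+S(i,j+1)\big),$$

provided we use the following boundary values:

- $S=0$ if $\min(i,j)=N+1$;
- on $i+j=2N+m+2$, $S=0$ for $i\ge j$, and $S=\eta_i:=\frac12\big(1+(-1)^{N-i}\big)$ for $i<j$.

Indeed, $\eta_i+\eta_{i+1}=1$ gives $K=W$ and $K^{\rm to}=0$ on the final line.

We prove (20) by downward induction on $d$. The induction step follows from

$$\sum_{\tau\in\{\pm1\}^n}P_{x+\tau}=P_x\Big/\,\mathbb E\prod_a\widetilde W_{x_a},\tag{B1}$$

where the left side refers to the antidiagonal $d+1$. Both sides are equivariant under $B_n$, so we may take $x$ ordered.

The stabilizer of $x$ has a factor $S_r$ for each cluster of $r$ replicas at an off-diagonal site. It has a factor $B_r$ if $r$ replicas are on the diagonal. Split the sum in (B1) into orbits of this stabilizer. Distinct occupied sites differ by at least $2$, so each orbit contains an ordered configuration.

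For that configuration, $P_{x+\tau}$ is $P_x$ times a factor $\kappa_i-z_a$ for each replica moving to $(i+1,j)$, and a factor $\kappa_j+z_a$ for each replica moving to $(i,j+1)$. In each cluster the former come first. Multiplication by $P_x$ commutes with the operators of the stabilizer, so the sum factorizes over clusters.

An off-diagonal cluster gives $[\kappa_i+\kappa_j]_r$, by (A3). A cluster at $(i,i)$ gives

$$\frac1{r!}\sum_{w\in B_r}T_w(\alpha_i-z)^{\otimes r}=2^r[\alpha_0+\alpha_i]_r,$$

by (17) and (A2). These are the inverses of the moments of $\widetilde W$, which proves (B1).

### 3. Half space: boundary values

All boundary sites have $d\ge2N+2$. For such $d$ and ordered $x$, every $i_a$ is at least $N+1$. So $P_x$ is divisible by the symmetric polynomial

$$E=\prod_a\prod_{l=1}^N(\alpha_l-z_a).$$

Let $x'$ be any configuration in the orbit of $x$.

*Some coordinate of $x'$ is nonnegative.* By (15) we may assume that it is the first one. Then $P_{x'}=T_wT_\sigma P_x$, where $\sigma\in S_n$ and $w$ is generated by $s_2,\dots,s_n$. The operator $T_\sigma$ preserves divisibility by $E$, and $T_w$ commutes with functions of $z_1$. So there is no pole inside $\mathcal C_1$, and the bracket vanishes, as required.

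*All coordinates of $x'$ are negative.* The other sign patterns contribute zero, by the previous case. With (15), this gives

$$\langle P_{x'}/\Delta\rangle=\frac1{n!}\Big\langle\sum_{w\in B_n}T_wP_x\Big/\Delta\Big\rangle.$$

Insert (17). If $\varepsilon\ne(1,\dots,1)$, let $a$ be the first index with $\varepsilon_a=-1$. All the possible poles in $z_a$ inside $\mathcal C_a$ cancel:

- the poles at $\alpha_l$ cancel because $E$ divides $\mathcal SP_x$;
- the poles at $z_b-1$, for $b<a$, cancel against the factors $z_b-z_a-1$ of $\Lambda(\varepsilon z)$;
- the poles of $\Lambda(\varepsilon z)$ at $z_b$ cancel against the numerator in (13).

Only $\varepsilon=(1,\dots,1)$ remains. Use $\omega(-z,-z')=\omega(z',z)$ and $\varphi_{ij}(-z)=\varphi_{ji}(z)$ in (16), and then apply (15). We obtain

$$2^{-n}\langle P_{x'}/\Delta\rangle=\Big\langle\Lambda\bigotimes_a(\varphi_{i_aj_a}/D)\Big\rangle,\tag{B2}$$

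where $(i_a,j_a)$ now denote the sites of $x'$, listed with $i_1\ge\dots\ge i_n$. If $i_1=N+1$, there is no pole inside $\mathcal C_1$, and (B2) vanishes.

It remains to treat $d=2N+m+2$. There

$$\varphi_{ij}/D=\phi_i(z):=\prod_{l=i}^N\frac{\alpha_l+z}{\alpha_l-z}.$$

Expand $\mathcal C_n$ to infinity. The poles outside it are at $z_n=0$ and $z_n=-z_a$.

At both $z_n=0$ and $z_n=\infty$, the factors coupling $z_n$ to the other variables equal $1$. These two contributions give

$$\tfrac12\big(\phi_{i_n}(0)-\phi_{i_n}(\infty)\big)=\eta_{i_n}$$

times the same integral with $n-1$ variables.

In the residue at $z_n=-z_a$, the couplings of $z_a$ and $z_n$ to each $z_b$ with $b<a$ cancel. The remaining dependence on $z_a$ is

$$\frac1{2z_a(2z_a-1)}\prod_{l=i_n}^{i_a-1}\frac{\alpha_l-z_a}{\alpha_l+z_a}\prod_{a<b<n}\frac{z_a-z_b+1}{z_a-z_b-1}.$$

This is holomorphic inside $\mathcal C_a$, so it integrates to zero. By induction on $n$, (B2) equals $\prod_a\eta_{i_a}$. This completes the proof of (20).

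## Appendix C: Continuum limit

Take $\alpha_l=\beta_l=1/\delta$ for $l\ge1$, and $\alpha_0=A$. Place the site $(i,j)$ at position $\delta(j-i)$ and time $\delta^2(i+j)/2$. Multiply each point-to-point partition function of paths with $L$ sites by $\delta^{-L-1}$.

We use the following intermediate disorder theorem. As $\delta\to0$, the full-space field converges in law to the full-line solution. The two half-space fields, with diagonal weights $W(1/\delta+A)$ and $0$, converge jointly to $Z_A$ and $Z_\infty$ with a common noise. The convergence is uniform on compact sets of endpoints with distinct times.

The full-space case is due to [24] and the Robin case to [25]. The joint statement is Theorem 2.1 of [15], whose time variable is $2t$. It is stated there on one sublattice, and one step of the recursion gives the other.

Choose $N=\lfloor t/\delta^2\rfloor$, $\delta k\to y$ and $\delta m\to X$. Multiply (11) by $2\delta^{-L}$, where $L=2N+m-k$. The half-space endpoints have spacing $2\delta$ and start at $X$, so the left side consists of Riemann sums for (2). The endpoints of $Y_1,\dots,Y_k$ have spacing $2\delta$ and fill $[X-y,X+y]$.

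For $Y_0$, decompose each path at its entry into the last column:

$$2\delta^{-L}Y_0=2\delta\sum_{s=0}^{N-k-1}\Big[\delta^{-(L-s)}Y(N-k-s,N+m)\Big]\prod_{i=N-k-s}^{N-k}\frac{W_{i,N+m+1}}\delta.\tag{C1}$$

For $\delta s\to x$, the factor in square brackets converges to $Z(X+y+x,t)$. The product is independent of it. The logarithms of its factors are independent and identically distributed, with mean $-(A+\frac12)\delta+O(\delta^2)$ and variance $\delta+O(\delta^2)$. By Donsker's theorem the product converges to $e^{\mathcal B(x)-(A+\frac12)x}$. Thus all the sums converge jointly to the integrals in (3), once their endpoints are restricted to a compact set.

It remains to bound the tails. On the full-space side, for the sites that occur and with $x=\delta(j-i)$,

$$\mathbb E\big[\delta^{-(i+j)}Y(i,j)\big]=\frac1{2\delta}\binom{i+j-2}{i-1}2^{-(i+j-2)}\le Ce^{-cx^2}.$$

The product in (C1) has mean $(1+A\delta)^{-s-1}\le Ce^{C\delta s}$. So endpoints beyond $x_0$ contribute a mean that tends to $0$ as $x_0\to\infty$, uniformly in small $\delta$.

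On the half-space side, the paths ending at $j-i\ge m+2\ell+1$ form the same model with $(N,m)$ replaced by $(N-\ell,m+2\ell)$. By (11), their mean is that of a full-space sum whose endpoints all lie beyond $\delta(m+2\ell-k)$. It is small when $\delta\ell$ is large. Letting $\delta\to0$ and then removing the cutoff proves (3).

## Appendix D: Asymptotics

Put $H_t(u)=t^{-1/3}\big(\log Z(2t^{2/3}u,t)+t/12\big)$. We use three known facts.

1. The process $H_t(u)+u^2$ is stationary in $u$ [2].
2. $H_t$ converges in law to $\mathcal A_2(u)-u^2$, uniformly on compact sets [26].
3. For each $\nu\in(0,1)$, the variable $\sup_u\big[H_t(u)+(1-\nu)u^2\big]$ is tight as $t\to\infty$ [27, Sec. 4].

We also use Laplace's method. Suppose that $F_t\to F$ in law uniformly on compact sets, and that $F_t(u)\le C_t-u^2/4$ with $C_t$ tight. If intervals $J_t$ converge to an interval $J$ with nonempty interior, then

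$$t^{-1/3}\log\int_{J_t}e^{t^{1/3}F_t(u)}\,du\to\max_JF.\tag{D1}$$

Indeed, the quadratic bound makes large $|u|$ negligible, and on compact sets the claim follows from uniform convergence. The convergence holds jointly for several such integrals.

### 1. Critical case

In (3), rescale positions by $2t^{2/3}$. Brownian scaling turns the exponent of the Brownian weight into

$$t^{1/3}\big(\sqrt2\,\mathcal B(u-\hat y)-2a(u-\hat y)\big).$$

Facts 2 and 3 give the hypotheses of (D1), and the Jacobian contributes only $O(\log t)$. This proves (10).

### 2. Case $A>-1/2$

The right side of (3) is decreasing in $A$. For any $a$ and large $t$, its sum lies between its first component and the sum with parameter $-\frac12+at^{-1/3}$. As $a\to\infty$, $\chi_2(\hat y,a)$ decreases to $\mathcal A_2(\hat y)-\hat y^2\le\chi_1(\hat y)$. This gives (6).

### 3. Case $A<-1/2$

We work with the right side of (3), and assume $y/t\to c$. By (D1), $\log\mathcal Z^{\rm av}+t/12$ is at most $O(t^{1/3})$ in probability. For $c>0$, after division by $t^{1/3}$, it converges to $\chi_1(\infty)$.

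For the touching part, let $x$ be the position of the endpoint and put $x=2\lambda t+2t^{2/3}u$. Then

$$-\frac{x^2}{4t}+\lambda(x-y)=\lambda^2t-\lambda y-t^{1/3}u^2.$$

If $c<2\lambda$, the range of $u$ tends to $\mathbb R$. We can write

$$\mathcal B(x-y)=\mathcal B(2\lambda t-y)+t^{1/3}\sqrt2\,\widetilde{\mathcal B}(u),$$

where $\widetilde{\mathcal B}$ is a two-sided Brownian motion. Fact 1 and (D1) then give, in probability,

$$\log\mathcal Z^{\rm to}+t/12=\lambda^2t-\lambda y+\mathcal B(2\lambda t-y)+O(t^{1/3}).\tag{D2}$$

For any $c>\lambda$, use Fact 3 and the bound $\mathcal B(x)\le\nu x+C$, with $C$ almost surely finite. A Gaussian integration gives

$$\log\mathcal Z^{\rm to}+t/12\le\Big[\frac{(\lambda+\nu)^2}{1-\nu}-(\lambda+\nu)c\Big]t+o(t).$$

The coefficient of $t$ is negative for small $\nu$, so the touching part is negligible.

Finally, $h$ differs from $\max(\log\mathcal Z^{\rm av},\log\mathcal Z^{\rm to})$ by at most $\log2$. These estimates give (7), (8) and the limit of the touching probability.
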